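# Quantized Frame Expansions Attain the Rate–Distortion Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scalar quantization of a basis expansion incurs a space-filling loss. We show that redundancy removes this loss. Frame permutation quantization (FPQ) of a Gaussian vector, followed by entropy coding, approaches Shannon's rate–distortion function at every rate as the frame redundancy $r$ grows. So does comparison of each frame coefficient with one fixed threshold. The quantizer uses no feedback, and the reconstruction is linear. For other memoryless sources with finite variance and finite differential entropy, the construction is asymptotically optimal at high resolution. We also determine how much redundancy is needed. For every frame, every choice of interval quantizers, and every decoder, the excess rate on a Gaussian source is at least of order $\log\log r/\log r$, which is the order achieved. When the number of nonzero outputs per dimension is limited to $r^{o(1)}$, the least excess rate at distortion $D$ is asymptotic to $\frac{1-D}{4D}\frac{\log\log r}{\log r}$ nats.

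## 1. Introduction

The simplest way to digitize a vector is to compute some linear functionals of it and quantize each one separately. When the functionals form an orthonormal basis, this is transform coding. With entropy-constrained scalar quantization (ECSQ), its rate on a white source exceeds the rate–distortion function by $0.254$ bit per sample at high resolution [1]. Permutation source codes, which record an ordering of the components, have the same asymptotic performance [2]. Redundant frames give a much richer family of partitions [3], but they are generally valued for robustness and regarded as inefficient for compression.

Nguyen, Goyal, and Varshney [4] introduced *frame permutation quantization* (FPQ), which records a partial ordering of frame coefficients. Their simulations in dimensions 4 and 5 showed that redundancy can improve compression, though they saw gains only at low redundancy. They also observed that entropy coding lowers the rate of FPQ substantially, and they left the joint design of the frame and the composition open. Behind these observations is a basic question: how well can a quantized frame expansion compress?

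This paper shows that for a Gaussian source it can compress as well as any vector quantizer. Let $R(D)=\frac12\log(1/D)$ be the rate–distortion function, and let $r$ be the number of frame vectors per dimension. FPQ with a two-part composition and linear decoding achieves the rate
$$
R(D)+\Big(\frac{1-D}{4D}+o(1)\Big)\frac{\log\log r}{\log r},\qquad r\to\infty . \tag{1}
$$
One-bit scalar quantization of the coefficients does the same. Conversely, no frame, scalar quantizers, or decoder can improve the order of the second term. Its constant cannot be improved when the rate before joint entropy coding is bounded, or even $r^{o(1)}$. The converse also covers FPQ in dimension $N$ with up to $N^{1/3}$ parts.

Earlier work obtains exponential decay of distortion with rate by recoding oversampled data [5] or by using disconnected quantization cells [6], without reaching $R(D)$. Compression by hyperplane partitions is studied in [7, 8]. Shevchenko *et al.* [9] prove that sign quantization of a linear expansion, with linear decoding and no entropy coding, stays away from the bound. Lei *et al.* [10] find that learned transforms with scalar quantization do no better than ECSQ on Gaussian data, even with enlarged latent dimension.

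The closest constructions that do reach $R(D)$ are the sparse regression encoder of Venkataramanan *et al.* [11] and the encoder of No and Weissman [12]; see also [13]. They use the efficiency of describing extreme coefficients near rate zero, which is also seen in low-rate ECSQ [14]. To reach positive rates they repeatedly subtract a reconstruction and quantize the residual, and the analysis in [11] gives a gap of the same form as (1). Our construction also describes extreme coefficients, but it forms no residuals. All adaptation takes place in the lossless code.

Several other ideas have precedents. Dithered lattices [15] and random spherical codes [16] behave like Gaussian test channels. The sum in our rate calculation is a discrete form of the relation between mutual information and estimation error [17]. Linear rules are known to be efficient for sparse associative memories [18]. Our converse controls a log-concave posterior through auxiliary Gaussian observations, in the spirit of stochastic localization [19].

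Section 2 previews the mechanism, and Section 3 gives definitions and standard facts. Section 4 presents the code and its performance. Section 5 gives the converse results and notes what remains open. The longer proofs are in Section 6.

## 2. Preview through a Two-Part Composition

This section is informal and is not used in the proofs. Take $M=rN$ independent Gaussian frame vectors in $\mathbb R^N$, and record which $k\ll M$ of them have the largest inner products with a unit vector $u$. Each selected vector is approximately $\lambda u$ plus white noise, where $\lambda^2\approx2\log(M/k)$. The sum of $j$ of them therefore estimates $u$ with squared error $D_j=N/(N+j\lambda^2)$.

Listing the selected indexes costs about $\lambda^2/2$ nats each, which is far too much. However, once $j$ of them are known, the running estimate indicates which of the remaining vectors are likely to be selected. This lowers the cost of the next index to about $D_j\lambda^2/2$. The total is
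$$
\sum_{j<k}\frac{\lambda^2}{2}\,\frac{N}{N+j\lambda^2}\approx\frac N2\log\frac1{D_k},
$$
which is the rate–distortion bound.

The remaining loss is geometric. Gaussian tails decay quickly, so selecting a coefficient locates it to within about $1/\lambda$ standard deviations. This precision wastes about $\log\lambda$ nats in each of $k$ directions. Since $k\lambda^2/N=1/D-1$ and $\lambda^2\approx2\log r$, the waste per dimension is the second term of (1).

## 3. Background

Logarithms are natural. We write $\gamma$, $\Phi$, and $\bar\Phi$ for the standard normal density, distribution function, and upper tail. Differential entropy is $h$, binary entropy is $H_{\rm b}$, and relative entropy is $\mathrm{KL}$. Put
$$
\delta(r)=\frac{\log\log r}{\log r}.
$$

### 3.1. Quantized Frame Expansions

Let $F\in\mathbb R^{M\times N}$ have rows $\phi_1^*,\dots,\phi_M^*$.

**Definition 3.1.** A *scalar-quantized frame expansion* (SQFE) consists of $F$ and, for each $i$, a partition of $\mathbb R$ into at most countably many intervals. Its output is $Q=(Q_1,\dots,Q_M)$, where $Q_i$ is the interval containing $\langle X,\phi_i\rangle$. The rows need not span $\mathbb R^N$.

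**Definition 3.2** ([4]). An FPQ consists of a frame with distinct vectors and a composition $(m_1,\dots,m_K)$ of $M$. Its output has $Q_i=1$ for the $m_1$ largest coefficients $\langle X,\phi_i\rangle$, $Q_i=2$ for the next $m_2$, and so on.

This is Variant I of [4]. Variant II is Variant I for the frame $\{\pm\phi_i\}$ and the composition $(m_1,\dots,m_{K-1},2m_K,m_{K-1},\dots,m_1)$, so it needs no separate treatment.

### 3.2. Rate, Distortion, and Activity

A decoder is any function $\hat X$ of $Q$. The *distortion* is $N^{-1}E\|X-\hat X\|^2$, and the *rate* is $N^{-1}H(Q)$. The *activity* is
$$
\frac1N\sum_{i=1}^M\Big(1-\max_q\Pr(Q_i=q)\Big)\ \text{ for an SQFE},\qquad \frac{M-\max_jm_j}{N}\ \text{ for an FPQ}.
$$
If the most common output is called zero, this counts nonzero outputs per dimension. It is at most the rate in bits before joint entropy coding, because
$$
H(Q_i)\ge1-\max_q\Pr(Q_i=q),\qquad \frac{M!}{m_1!\cdots m_K!}\ge2^{M-\max_jm_j}.
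$$

An SQFE is *seeded* if it and its decoder depend on a random variable $\omega$ independent of $X$. Its rate and activity are then computed given $\omega$ and averaged.

For $X\sim\mathcal N(0,I_N)$, consider sequences of SQFEs with $N\to\infty$ and $M\le rN$ whose distortion and activity have upper limits at most $D$ and $a$. Let $R_{\rm S}(D,r,a)$ be the infimum of the lower limits of their rates. Define $R_{\rm P}(D,r,a)$ in the same way for FPQs with $K\le N^{1/3}$. The value $a=\infty$ imposes no constraint.

### 3.3. Log-Concave Distributions

A random vector is *$\alpha$-strongly log-concave* if its density is $e^{-\alpha\|x\|^2/2}$ times a log-concave function. Orthogonal projection and conditioning on a convex set preserve this property [20]. Such a vector is the image of a standard Gaussian vector under an $\alpha^{-1/2}$-Lipschitz map, which is monotone in dimension one [21]. We use the following standard facts.

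**(F1)** If $X$ is $\alpha$-strongly log-concave, then $\operatorname{Cov}(X)\preceq\alpha^{-1}I_N$, and every event $A$ of positive probability satisfies
$$
\|E[X\mid A]-EX\|^2\le\frac2\alpha\log\frac1{\Pr(A)}.
$$
Both follow from the concentration bound $Ee^{\langle v,X-EX\rangle}\le e^{\|v\|^2/(2\alpha)}$.

**(F2)** Let $f$ be a $1$-strongly log-concave density on $\mathbb R$, and let $m$ be the smaller of its two tail probabilities at $t$. The monotone map above gives
$$
f(t)\ge\gamma(\Phi^{-1}(m))\ge c\,m\sqrt{\log(1/m)}
$$
for an absolute constant $c>0$.

**(F3)** A log-concave density $f$ on $\mathbb R$ has variance at most $(\sup f)^{-2}$ [22].

**(F4)** If $Z$ is standard Gaussian and $g$ is Lipschitz, then $\operatorname{Var}g(Z)\le E\|\nabla g(Z)\|^2$ (the Poincaré inequality) and $E|g(Z)-Eg(Z)|\le\sqrt{\pi/2}\,E\|\nabla g(Z)\|$ [23].

## 4. Attaining the Rate–Distortion Bound

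### 4.1. Entropy Model and Linear Decoding

Use the composition $(k,M-k)$, where $1\le k<M$. Write the output as $b\in\{0,1\}^M$, with ones at the $k$ largest coefficients. Let $\lambda$ be the expected average of the $k$ largest of $M$ independent standard normal variables.

> **Algorithm 1.** Entropy model and reconstruction for two-part FPQ
>
> **Inputs:** $F$, $k$, and $b\in\{0,1\}^M$.
> **Outputs:** A probability $\pi_F(b)$ and an estimate of the source direction.
>
> 1. Set $j=0$ and $S_0=\hat u_0=0$.
> 2. For $i=1,\dots,M$:
>    - Set $\nu_i=\frac kM\exp\big(\lambda\langle\phi_i,\hat u_j\rangle-\frac{\lambda^2}2\|\hat u_j\|^2\big)$.
>    - If $b_i=1$, increment $j$, then set $S_j=S_{j-1}+\phi_i$ and $\hat u_j=\lambda S_j/(N+j\lambda^2)$.
> 3. Return $\pi_F(b)=\prod_i\nu_i^{b_i}/(1+\nu_i)$ and $\hat u_j$.

Since $\nu_i$ depends only on $F$ and the earlier bits, $\pi_F$ is a probability distribution on $\{0,1\}^M$ suitable for arithmetic coding. The algorithm takes $O(MN)$ arithmetic operations, as does the frame expansion itself. The final estimate is a fixed multiple of $F^*b$.

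The following bound holds for every input and every dimension.

**Theorem 4.1.** *Let $F$ have independent standard normal entries, and put $D_j=N/(N+j\lambda^2)$. For every $x\ne0$, with $u=x/\|x\|$,*
$$
E\|u-\hat u_k\|^2\le D_k
$$
*and*
$$
E[-\log\pi_F(b)]\le\frac N2\log\frac1{D_k}+k\Big(\log\frac Mk-\frac{\lambda^2}2+2\Big)+\frac{\lambda^2}2 . \tag{2}
$$

*Proof.* List the selected frame vectors in order of index as $\psi_j=t_ju+g_j$, with $g_j\perp u$. Selection depends only on $Fu$. Hence the $g_j$ are independent standard Gaussian vectors on $u^\perp$, independent of the $t_j$.

Given the $(k+1)$st largest entry of $Fu$, the variables $t_1,\dots,t_k$ are i.i.d. They therefore have common mean $\lambda$, common variance $v$, and common covariance $w\ge0$. Their sum is a $\sqrt k$-Lipschitz function of $Fu$, so (F4) gives $v+(k-1)w\le1$. Consequently,
$$
\operatorname{Var}(t_1+\dots+t_j)\le j,\qquad j\le k. \tag{3}
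$$
Thus $S_j$ has mean $j\lambda u$ and total variance at most $jN$, and
$$
E\|u-\hat u_j\|^2\le\frac{N^2+\lambda^2jN}{(N+j\lambda^2)^2}=D_j .
$$

For the code length, use
$$
-\log\pi_F(b)\le\sum_{i:\,b_i=1}\log\frac1{\nu_i}+\sum_{i=1}^M\nu_i . \tag{4}
$$
We have $E\langle\psi_j,S_{j-1}\rangle=(j-1)(\lambda^2+w)\ge\lambda E\langle u,S_{j-1}\rangle$. The $j$th term of the first sum in (4) therefore has mean at most
$$
\log\frac Mk-\lambda^2E\langle u,\hat u_{j-1}\rangle+\frac{\lambda^2}2E\|\hat u_{j-1}\|^2
\le\log\frac Mk-\frac{\lambda^2}2+\frac{\lambda^2}2D_{j-1}.
$$
Comparison with an integral gives
$$
\frac{\lambda^2}2\sum_{j=1}^kD_{j-1}\le\frac{\lambda^2}2+\frac N2\log\frac1{D_k}.
$$

For the second sum, fix all rows of $F$ except row $i$. The bits other than $b_i$ mark either the $k$ or the $k-1$ largest of the other coefficients. So the estimate used at step $i$ is one of two vectors, neither of which depends on $\phi_i$. For any fixed $z$,
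$$
E\exp\big(\lambda\langle\phi_i,z\rangle-\lambda^2\|z\|^2/2\big)=1.
$$
Hence $E\nu_i\le2k/M$, and (2) follows. ∎

### 4.2. Memoryless Sources

The middle term of (2) is negligible compared with $N$ at high redundancy. The quantizer then performs as well as a Gaussian test channel, whatever the source distribution.

**Theorem 4.2.** *Let $X$ have i.i.d. components with $EX_1^2=1$. Fix $\beta>0$, and let $Y_1=\sqrt\beta X_1+Z_1$, where $Z_1$ is an independent standard normal variable. For every sufficiently large $r$, there are deterministic frames with $M=\lfloor rN\rfloor$ and two-part compositions for which FPQ satisfies*
$$
\limsup_{N\to\infty}\ \mathrm{rate}\le I(X_1;Y_1)+\varepsilon(r),\qquad
\limsup_{N\to\infty}\ \mathrm{distortion}\le E\big(X_1-E[X_1\mid Y_1]\big)^2,
$$
*where $\varepsilon(r)=(\beta/4+o(1))\,\delta(r)$. The activity is eventually less than $1$.*

*The same holds for SQFEs that compare every coefficient with one common threshold. In both cases the decoder applies a scalar function to each component of $F^*b$. For a Gaussian source, this function is linear.*

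*Proof.* See Section 6.1. ∎

For a standard Gaussian source and $\beta=1/D-1$, the distortion is $D$ and $I(X_1;Y_1)=R(D)$. This proves (1). For other sources, the space-filling loss disappears at high resolution.

**Corollary 4.3.** *Suppose also that $h(X_1)>-\infty$. Given $\epsilon>0$, for all sufficiently large $\beta$ and then all sufficiently large $r$, the rate bound in Theorem 4.2 is within $\epsilon$ of the rate–distortion function of the source at the stated distortion.*

*Proof.* The stated distortion is at most $1/\beta$. By the Shannon lower bound, the rate–distortion function there is at least $h(X_1)-\frac12\log(2\pi e/\beta)$. This falls short of $I(X_1;Y_1)$ by $h(X_1+Z_1/\sqrt\beta)-h(X_1)$. The difference tends to zero by convergence of second moments and lower semicontinuity of relative entropy. ∎

## 5. Conditions on the Redundancy of the Frame

Throughout this section, $X\sim\mathcal N(0,I_N)$ and $0<D<1$. We ask whether better frames, quantizers, or decoders can accelerate the convergence in (1).

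### 5.1. Scalar Quantization

**Theorem 5.1.** *Consider any SQFE, possibly seeded, with $M\le rN$, rate $R$, and distortion at most $D$. As $r\to\infty$, the following hold.*

*(a) With no further assumption,*
$$
R\ge R(D)+\Big(\frac14\log\frac1D-o(1)\Big)\delta(r).
$$

*(b) If the activity is at most $a(r)$, where $1\le a(r)=r^{o(1)}$, then*
$$
R\ge R(D)+\Big(\frac{1-D}{4D}-o(1)\Big)\delta(r).
$$

*The $o(1)$ terms do not depend on $N$, the frame, the quantizers, or the decoder. They are uniform for $D$ in compact subsets of $(0,1)$.*

*Proof.* See Section 6.2. ∎

### 5.2. Frame Permutation Quantization

The next result transfers the converse to FPQ. It is a counterpart for frames of Berger's comparison between permutation codes and ECSQ [2].

**Proposition 5.2.** *Fix $r$. For every FPQ with $M\le rN$ and $K\le N^{1/3}$, there is a seeded SQFE with the same $N$ and $M$ whose rate, distortion, and activity exceed those of the FPQ by at most $o(1)$ as $N\to\infty$.*

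*Proof.* See Section 6.3. ∎

Theorems 4.2 and 5.1 and Proposition 5.2 combine as follows.

**Corollary 5.3.** *Let $R_*$ be either $R_{\rm S}$ or $R_{\rm P}$. As $r\to\infty$,*
$$
\frac14\log\frac1D-o(1)\le\frac{R_*(D,r,\infty)-R(D)}{\delta(r)}\le\frac{1-D}{4D}+o(1).
$$
*If $1\le a(r)=r^{o(1)}$, then*
$$
\lim_{r\to\infty}\frac{R_*(D,r,a(r))-R(D)}{\delta(r)}=\frac{1-D}{4D}.
$$

At fixed $D$, the least redundancy that permits excess rate $\epsilon$ thus satisfies
$$
\log r=\Theta\big(\epsilon^{-1}\log\epsilon^{-1}\big).
$$
This redundancy does not grow with the dimension, but it is very large, and the converse shows that no design avoids it. We have not determined whether the exact constant persists without the activity constraint. The converse for FPQ with more than $N^{1/3}$ parts is also left open.

## 6. Proofs

### 6.1. Proof of Theorem 4.2

Take $F$ as in Theorem 4.1, independent of $X$. On the exponentially unlikely event $X=0$, let FPQ encode a fixed unit vector $u$.

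*Parameters.* The function $\gamma(\tau)^2/\bar\Phi(\tau)$ is positive and continuous, equals $1/\pi$ at zero, and vanishes at infinity. For large $r$, we can therefore choose $\tau>0$ such that
$$
rp\mu^2=\beta,\qquad\text{where }p=\bar\Phi(\tau),\quad\mu=\gamma(\tau)/p .
$$
The usual tail estimates give $\mu\ge\tau$ and $\mu\sim\tau\sim\sqrt{2\log r}$ as $r\to\infty$.

Fix $r$ and let $k=\lceil pM\rceil$. By the law of large numbers for trimmed means, $\lambda\to\mu$ as $N\to\infty$. Hence $k\lambda^2/N\to\beta$, and the activity tends to $rp=\beta/\mu^2<1$. Since
$$
\log\frac1p=\log\mu+\frac{\tau^2}2+\frac12\log2\pi\le\log\mu+\frac{\mu^2}2+1,
$$
Theorem 4.1 yields
$$
\limsup_N\frac1NE[-\log\pi_F(b)]\le\frac12\log(1+\beta)+\varepsilon(r),\qquad
\varepsilon(r)=\beta\,\frac{\log\mu+3}{\mu^2}. \tag{5}
$$
This $\varepsilon(r)$ has the stated asymptotics.

*Distortion.* Let $V=F^*b/\sqrt k$. In the notation of the proof of Theorem 4.1, put $Z=k^{-1/2}\sum_jg_j+\zeta u$, where $\zeta$ is an independent standard normal variable. Then $Z$ is standard Gaussian and independent of $X$, and
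$$
V-\sqrt\beta X-Z=\Big(k^{-1/2}\sum_jt_j-\sqrt\beta\|X\|-\zeta\Big)u .
$$
Using (3), $k\lambda^2/N\to\beta$, and $\|X\|/\sqrt N\to1$ in $L^2$, we obtain
$$
E\|V-\sqrt\beta X-Z\|^2=o(N). \tag{6}
$$
For a Lipschitz function $\eta$ applied componentwise, it follows that
$$
N^{-1}\|X-\eta(V)\|^2\to E(X_1-\eta(Y_1))^2\quad\text{in }L^1. \tag{7}
$$

*Rate.* Let $P$ be the law of $(F,b)$, and let $P'$ be its law when $b$ is instead drawn from $\pi_F$. Then
$$
H(b\mid F)=E[-\log\pi_F(b)]-\mathrm{KL}(P\|P'). \tag{8}
$$
Algorithm 1 computes $\pi_F$ from inner products of frame vectors only. Hence $V$ has a rotation-invariant law under $P'$.

Let $f$ be bounded and Lipschitz, and let $\rho=\sqrt{N(1+\beta)}$. Define $\Psi(y)=\sum_nf(\rho y_n/\|y\|)$, with $\Psi(0)=N\inf f$. Let $\Gamma\sim\mathcal N(0,(1+\beta)I_N)$. The event $|\|\Gamma\|-\rho|\le2\sqrt{1+\beta}$ has probability at least $1/2$ and is independent of $\Psi(\Gamma)$. On this event, $\Psi(\Gamma)=\sum_nf(\Gamma_n)+O(\sqrt N)$. Therefore
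$$
\log E_{P'}e^{\Psi(V)}\le\log Ee^{\Psi(\Gamma)}\le N\log Ee^{f(\Gamma_1)}+O(\sqrt N).
$$
By (6) and the law of large numbers, $N^{-1}E_P\Psi(V)\to Ef(Y_1)$. The Donsker–Varadhan variational formula now gives
$$
\begin{aligned}
\liminf_N\frac1N\mathrm{KL}(P\|P')&\ge\sup_f\big\{Ef(Y_1)-\log Ee^{f(\Gamma_1)}\big\}\\
&=\mathrm{KL}(P_{Y_1}\|P_{\Gamma_1})=\tfrac12\log(1+\beta)-I(X_1;Y_1).
\end{aligned}
$$
With (5) and (8), this proves the rate bound on average over $F$.

*Fixed thresholds.* Put $b_i'=\mathbf 1\{\langle X,\phi_i\rangle>\tau\sqrt N\}$. Given $X$, these bits are i.i.d., and $M^{-1}\sum_ib_i'\to p$ in probability. For $X\ne0$, the supports of $b$ and $b'$ are nested. So the fraction $\Delta$ of positions where they differ tends to zero in probability. Hence
$$
H(b'\mid F)\le H(b\mid F)+MH_{\rm b}(E\Delta)=H(b\mid F)+o(N).
$$
The operator norm of a Gaussian matrix satisfies $E\|F\|^4=O(N^2)$ at fixed $r$, so
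$$
\frac1kE\|F^*(b-b')\|^2\le\frac Mk\big(E\|F\|^4\,E\Delta^2\big)^{1/2}=o(N).
$$
Thus (7) and the rate bound also hold for $b'$. Moreover, $N^{-1}\sum_ib'_i\to rp$ in $L^1$.

*Deterministic frames.* By these $L^1$ limits, a set of frames of probability $1-o(1)$ has distortion at most $E(X_1-\eta(Y_1))^2+o(1)$ and activity at most $rp+o(1)$. Entropy is nonnegative, so some frame in this set has rate at most $1+o(1)$ times the average rate. Finally, approximate $E[X_1\mid Y_1]$ in $L^2$ by Lipschitz functions and take a diagonal sequence. For a Gaussian source, this conditional mean is already linear. ∎

### 6.2. Proof of Theorem 5.1

We reveal the outputs one at a time. An unlikely output makes the posterior narrow in one direction, and a determinant will measure the rate wasted in this way. We then bound the information that each such output can carry.

Normalize the $\phi_i$ to unit length, replacing any zero vector by a unit vector with a one-cell quantizer. We may assume that the rate is finite. Write
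$$
T_i=\langle X,\phi_i\rangle,\qquad\beta=\frac1D-1,\qquad\ell=\log r,\qquad G=H(Q\mid\omega)-NR(D).
$$
For $s\ge0$, let $Y=\sqrt sX+Z$, with $Z$ an independent standard Gaussian vector, and put
$$
\sigma^2=\frac1{1+s},\qquad d=\frac1{1/D+s}.
$$
Note that $\sigma^2/d=1+\beta\sigma^2$. The symbol $C$ denotes absolute constants, and $C_D$ denotes constants that are locally bounded in $D$.

**Lemma 6.1.** *Some function of $(\omega,Q,Y)$ estimates $X$ with mean-squared error at most $Nd$. Moreover,*
$$
0\le H(Q\mid\omega,Y)-\frac N2\log(1+\beta\sigma^2)\le G.
$$

*Proof.* The estimate $(\hat X+\sqrt sDY)/(1+sD)$ has error $(X-\hat X-\sqrt sDZ)/(1+sD)$, whose mean square is at most $Nd$. The Gaussian maximum-entropy bound then gives
$$
H(Q\mid\omega,Y)=h(X\mid Y)-h(X\mid\omega,Q,Y)\ge\frac N2\log\frac{\sigma^2}d .
$$
Similarly, $E\|Y-\sqrt s\hat X\|^2\le N(1+sD)$ implies
$$
I(Q;Y\mid\omega)\ge\frac N2\log\frac{1+s}{1+sD}.
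$$
Subtracting this from $H(Q\mid\omega)=NR(D)+G$ proves the upper bound. ∎

We now define the observation process. Start with $\mathcal F_0$ generated by $(\omega,Y)$ and with $J_0=\sigma^{-2}I_N$. Inductively, the law of $X$ given $\mathcal F_{i-1}$ will be a Gaussian law with precision matrix $J_{i-1}$, conditioned on a convex set.

Put $v_i=\phi_i^*J_{i-1}^{-1}\phi_i$. Given $\mathcal F_{i-1}$, the vector $J_{i-1}^{1/2}X$ is $1$-strongly log-concave. So is its projection $T_i/\sqrt{v_i}$, whose conditional density we call $f_i$. Define:

- $p_i$, the probability given $\mathcal F_{i-1}$ of the interval $Q_i$ that occurs;
- $\lambda_i$, the supremum of the density of $T_i/\sqrt{v_i}$ given $(\mathcal F_{i-1},Q_i)$;
- $\theta_i$, the negative logarithm of the smaller tail probability of $f_i$ at the realized point $T_i/\sqrt{v_i}$.

Call step $i$ *marked* if $\lambda_i\ge\lambda_0$, where $\lambda_0=2e/D$. At an unmarked step, reveal $Q_i$ and set $J_i=J_{i-1}$. At a marked step, reveal $Q_i$ and then
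$$
W_i=\lambda_iT_i/\sqrt{v_i}+\xi_i,
$$
where $\xi_i$ is a fresh standard normal variable, and set $J_i=J_{i-1}+\lambda_i^2\phi_i\phi_i^*/v_i$. Let $\mathcal F_i$ contain everything revealed so far. Bayes' rule shows that the posterior keeps the asserted form. At a marked step,
$$
\det J_i=(1+\lambda_i^2)\det J_{i-1}. \tag{9}
$$

The probability integral transform gives
$$
\Pr(\theta_i>t\mid\mathcal F_{i-1})\le2e^{-t}. \tag{10}
$$
Also, $\lambda_ip_i$ is the supremum of $f_i$ on the rescaled interval that occurs. This interval contains a point at which both tails are at least $p_i/2$. Applying (F2) at that point, and then at the realized point, gives
$$
\log\frac1{p_i}\le C\lambda_i^2,\qquad\log\frac1{p_i}\le\log\lambda_i+\theta_i+C. \tag{11}
$$

Let $k$ be the number of marked steps. By (F3), the signal in $W_i$ has conditional variance at most $1$, so $W_i$ carries at most $\frac12\log2$ nats. The chain rule gives
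$$
H(Q\mid\mathcal F_0)\le I(X;\mathcal F_M\mid\mathcal F_0)\le E\sum_i\log\frac1{p_i}+\frac{\log2}2Ek. \tag{12}
$$
Since conditioning reduces entropy, we also have
$$
E\sum_i\log\frac1{p_i}=\sum_iH(Q_i\mid\mathcal F_{i-1})\le H(Q\mid\mathcal F_0). \tag{13}
$$

The next lemma charges each marked step to the excess rate.

**Lemma 6.2.** *We have*
$$
E\sum_{i\ \mathrm{marked}}\log\frac{\lambda_i}{\sqrt{\lambda_0}}\le G.
$$
*In particular, $Ek\le E\sum_{i\ \mathrm{marked}}\log\lambda_i\le2G$.*

*Proof.* By (12), (13), and Lemma 6.1,
$$
h(X\mid\mathcal F_M)\ge\frac N2\log(2\pi ed)-G-\frac{\log2}2Ek. \tag{14}
$$
Let $\Sigma=\operatorname{Cov}(X\mid\mathcal F_M)$ and $\Lambda=J_M-J_0$. The matrix $\Lambda$ is positive semidefinite and has rank at most $k$. Lemma 6.1 gives $E\operatorname{tr}\Sigma\le Nd$. By (F1), $\Sigma\preceq J_M^{-1}$, so
$$
\operatorname{tr}(\Lambda\Sigma)\le\operatorname{tr}(\Lambda J_M^{-1})\le k.
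$$

Put $A=d^{-1}I_N+\Lambda$. Applying $\log x\le x-1$ to the eigenvalues of $A\Sigma$ gives $E\log\det(A\Sigma)\le Ek$. Since $d\ge D\sigma^2$, equation (9) gives
$$
\det(dA)=\det(I_N+d\Lambda)\ge D^k\det(I_N+\sigma^2\Lambda)=D^k\prod_{i\ \mathrm{marked}}(1+\lambda_i^2).
$$
Therefore
$$
h(X\mid\mathcal F_M)\le\frac12E\log\det(2\pi e\Sigma)
\le\frac N2\log(2\pi ed)+\frac{Ek}2\log\frac eD-E\sum_{i\ \mathrm{marked}}\log\lambda_i .
$$
Comparison with (14) proves the first claim. The second follows from $\lambda_i\ge\lambda_0>e$. ∎

Unmarked steps are sensitive to small perturbations of $X$. By Lemma 6.1, they can carry little information when $G$ is small.

**Lemma 6.3.** *For every $t\ge1$,*
$$
E\sum_{i\ \mathrm{unmarked}}\log\frac1{p_i}\le C_D\sqrt t\,\Big(G+\frac Nt\Big).
$$

*Proof.* Let $Y'=\sqrt tX+Z'$, with $Z'$ a fresh standard Gaussian vector. Condition on $\mathcal F_{i-1}$, so that $X$ is $1$-strongly log-concave. Let $A$ be an event determined by $Q_i$, and put $g(y)=\Pr(A\mid Y'=y)$. Differentiation gives
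$$
\nabla g(y)=\sqrt t\,\operatorname{Cov}(\mathbf 1_A,X\mid Y'=y).
$$
Given $Y'$, the vector $X$ is $(1+t)$-strongly log-concave. Apply (F1) to the less likely of $A$ and its complement. With $m=\min(g,1-g)$, this gives
$$
\|\nabla g\|\le m\sqrt{2\log(1/m)}\le2H_{\rm b}(g).
$$
The vector $Y'$ is a $\sqrt{1+t}$-Lipschitz image of a standard Gaussian vector. By (F4), therefore,
$$
E|g(Y')-\Pr(A)|\le C\sqrt t\,EH_{\rm b}(g(Y')).
$$
Also $E|\mathbf 1_A-g(Y')|=2E[g(Y')(1-g(Y'))]\le2EH_{\rm b}(g(Y'))$. The triangle inequality yields
$$
2\Pr(A)(1-\Pr(A))=E|\mathbf 1_A-\Pr(A)|\le C\sqrt t\,H(Q_i\mid Y').
$$

Form $A$ by including each interval independently with probability $1/2$. The left side then averages to $\frac12E[1-p_i\mid\mathcal F_{i-1}]$. Remove the conditioning, sum over $i$, and apply Lemma 6.1 with $t$ in place of $s$:
$$
E\sum_i(1-p_i)\le C\sqrt t\sum_iH(Q_i\mid\mathcal F_{i-1},Y')\le C\sqrt t\,H(Q\mid\omega,Y')\le C\sqrt t\Big(G+\frac{N\beta}{2t}\Big).
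$$
At an unmarked step, (11) gives $\log(1/p_i)\le(1-p_i)/p_i\le e^{C\lambda_0^2}(1-p_i)$. The lemma follows. ∎

The redundancy and activity enter only through the last lemma.

**Lemma 6.4.** *In case (a), take $s=0$. In case (b), fix any $s\ge0$. There is a deterministic number $\theta_*=(\sigma^2+o(1))\ell$ such that*
$$
E\sum_{i:\,p_i\le1/2}(\theta_i-\theta_*)_+\le\frac{CN}{\ell}.
$$

*Proof.* Let $n(t)=\sum_i\Pr(p_i\le1/2,\ \theta_i>t)$. The quantity to be bounded is $\int_{\theta_*}^\infty n(t)\,dt$, and (10) gives $n(t)\le2rNe^{-t}$. In case (a), take $\theta_*=\ell+\log\ell$.

In case (b), let $Q_i^0$ be a most likely interval given $\omega$, and put $\alpha_i=\Pr(Q_i\ne Q_i^0)$. Then $\sum_i\alpha_i\le aN$. Set
$$
\kappa=\sqrt{2\log(r\ell^2)},\qquad w=\sqrt{2\log(a\ell^2)},\qquad z=\sigma\kappa+w,\qquad
\theta_*=\log\frac{a\ell^2}{\bar\Phi(z)}.
$$
Since $\log a=o(\ell)$, we have $\theta_*=(\sigma^2+o(1))\ell$.

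The variable
$$
U_i=\frac{T_i-E[T_i\mid\mathcal F_0]}{\sigma}=\sigma T_i-\sqrt{1-\sigma^2}\,\langle Z,\phi_i\rangle
$$
is standard normal given $\mathcal F_0$. Moreover, $\langle Z,\phi_i\rangle$ is standard normal and independent of $(X,\omega)$. Split the event $\{p_i\le1/2,\ \theta_i>\theta_*\}$ into three cases.

*Case 1: $Q_i\ne Q_i^0$ and $|U_i|>z$.* Then $|T_i|>\kappa$ or $|\langle Z,\phi_i\rangle|>w$. The probability is at most $e^{-\kappa^2/2}+\alpha_ie^{-w^2/2}$. These bounds sum to at most $2N/\ell^2$.

*Case 2: $Q_i\ne Q_i^0$ and $|U_i|\le z$.* Because $Q_i^0$ is an interval, one of the two half-lines starting at $T_i$ misses it. Hence
$$
\Pr(Q_i\ne Q_i^0\mid\mathcal F_0)\ge\bar\Phi(z).
$$
This last event is $\mathcal F_0$-measurable, and Markov's inequality bounds its probability by $\alpha_i/\bar\Phi(z)$. By (10), the case has probability at most $2e^{-\theta_*}\alpha_i/\bar\Phi(z)$. These bounds also sum to at most $2N/\ell^2$.

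*Case 3: $Q_i=Q_i^0$.* Since $p_i\le1/2$, we have $\Pr(Q_i\ne Q_i^0\mid\mathcal F_{i-1})\ge1/2\ge\bar\Phi(z)$. The argument of Case 2 applies with $\mathcal F_{i-1}$ in place of $\mathcal F_0$.

Thus $n(\theta_*)\le6N/\ell^2$. Since $n$ is nonincreasing,
$$
\int_{\theta_*}^\infty n(t)\,dt\le2\ell\,n(\theta_*)+\int_{2\ell}^\infty2rNe^{-t}\,dt\le\frac{12N}\ell+\frac{2N}r .\qquad∎
$$

*Proof of Theorem 5.1.* We may assume $G\le\beta N\log\ell/\ell$, since otherwise both conclusions hold. Fix $s$ as in Lemma 6.4. Put $L=\ell/(\log\ell)^2$, which exceeds $\lambda_0^2$ for large $r$. All $o(1)$ terms below refer to $r\to\infty$. We divide $E\sum_i\log(1/p_i)$ into three parts.

1. Unmarked steps contribute $o(1)N$, by Lemma 6.3 with $t=\ell$.

2. Marked steps with $\lambda_i^2\le L$ contribute at most $CL\,Ek\le2CLG=o(1)N$, by (11) and Lemma 6.2.

3. Let $k_1$ count the steps with $\lambda_i^2>L$. Lemma 6.2 gives
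$$
Ek_1\le\frac{2G}{\log(L/\lambda_0)}=(2+o(1))\frac G{\log\ell}.
$$
For these steps, use the second bound in (11) if $p_i\le1/2$, and use $\log(1/p_i)\le\log2$ otherwise. By Lemmas 6.2 and 6.4, they contribute at most $\theta_*Ek_1+CG+CN/\ell$.

Substituting into (12) and using the lower bound of Lemma 6.1, we obtain
$$
\frac N2\log(1+\beta\sigma^2)\le(2\sigma^2+o(1))\frac{\ell}{\log\ell}\,G+o(1)N.
$$
Equivalently,
$$
\frac GN\ge\Big(\frac{\log(1+\beta\sigma^2)}{4\sigma^2}-o(1)\Big)\delta(r).
$$
The choice $\sigma=1$ proves (a). In case (b), the inequality holds for every fixed $\sigma\in(0,1]$, and its constant tends to $\beta/4$ as $\sigma\to0$. Every estimate has the stated uniformity. ∎

### 6.3. Proof of Proposition 5.2

We estimate the boundaries between the parts of the composition from a small sample of coefficients, and we put that sample in the seed.

Write $T_i=\langle X,\phi_i\rangle$. These coefficients are almost surely distinct; rank them in decreasing order. Draw $n=\lceil N^{5/6}\rceil$ independent uniform indexes from $\{1,\dots,M\}$. Let $\Pi$ be the orthogonal projection onto the span of the sampled frame vectors, and let $\omega$ consist of the indexes and $\Pi X$.

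For $1\le j<K$, put $M_j=m_1+\dots+m_j$, and let $\tau_j$ be the $\lceil nM_j/M\rceil$th largest sampled coefficient. Each $\tau_j$ is a function of $\omega$. Define
$$
\tilde Q_i=1+\#\{j:T_i<\tau_j\}.
$$

Given $X$, the rank of $\tau_j$ among all the coefficients is distributed as $\lceil MB\rceil$, where $B$ is the $\lceil nM_j/M\rceil$th smallest of $n$ independent uniform variables on $[0,1]$. We have $|EB-M_j/M|\le1/(n+1)$ and $\operatorname{Var}B\le1/(4n)$. Hence
$$
E|\operatorname{rank}(\tau_j)-M_j|\le1+M/\sqrt n\le2M/\sqrt n .
$$
The expected fraction $\Delta$ of positions where $Q$ and $\tilde Q$ differ is therefore at most $2K/\sqrt n\le2N^{-1/12}$. Fano's inequality, applied to each position, gives
$$
\max\{H(Q\mid\tilde Q),\,H(\tilde Q\mid Q)\}\le M\big(H_{\rm b}(\Delta)+\Delta\log K\big)=o(N).
$$
Thus $H(\tilde Q\mid\omega)\le H(Q)+o(N)$. The expected number of entries of $\tilde Q$ that differ from the label of a largest part is at most $M-\max_jm_j+o(N)$.

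Given $(\omega,\tilde Q)$, the vector $X$ is $1$-strongly log-concave on an affine subspace. Apply (F1) to each possible value of $Q$ and average:
$$
E\big\|E[X\mid\omega,\tilde Q,Q]-E[X\mid\omega,\tilde Q]\big\|^2\le2H(Q\mid\omega,\tilde Q)=o(N).
$$
By orthogonality, the decoder $E[X\mid\omega,\tilde Q]$ has distortion at most that of the FPQ plus $o(1)$.

It remains to make the seed independent of the source. Let $\xi$ be a fresh standard Gaussian vector, and set
$$
X'=(I_N-\Pi)X+\Pi\xi.
$$
Then $X'$ is standard Gaussian and independent of $\omega$, and
$$
T_i=\langle X',(I_N-\Pi)\phi_i\rangle+\langle\Pi X,\phi_i\rangle .
$$
The last term is known from $\omega$, so $\tilde Q$ is a seeded SQFE of $X'$. Estimating $X'$ by $(I_N-\Pi)E[X\mid\omega,\tilde Q]$ adds at most $n/N=o(1)$ to the distortion. ∎

## References

[1] H. Gish, J. N. Pierce, Asymptotically efficient quantizing, *IEEE Trans. Inform. Theory* 14 (1968).

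[2] T. Berger, Optimum quantizers and permutation codes, *IEEE Trans. Inform. Theory* 18 (1972).

[3] V. K. Goyal, M. Vetterli, N. T. Thao, Quantized overcomplete expansions in $\mathbb R^N$: Analysis, synthesis, and algorithms, *IEEE Trans. Inform. Theory* 44 (1998).

[4] H. Q. Nguyen, V. K. Goyal, L. R. Varshney, Frame permutation quantization, *Appl. Comput. Harmon. Anal.* 31 (2011); arXiv:0909.1599.

[5] Z. Cvetković, M. Vetterli, Error-rate characteristics of oversampled analog-to-digital conversion, *IEEE Trans. Inform. Theory* 44 (1998).

[6] P. T. Boufounos, Universal rate-efficient scalar quantization, *IEEE Trans. Inform. Theory* 58 (2012).

[7] F. Baccelli, E. O'Reilly, The stochastic geometry of unconstrained one-bit data compression, arXiv:1810.06095.

[8] J. Chataignon, S. Rini, Comparison-limited vector quantization, arXiv:1905.05401.

[9] A. Shevchenko, K. Kögler, H. Hassani, M. Mondelli, Fundamental limits of two-layer autoencoders, and achieving them with gradient methods, *Proc. ICML* (2023); arXiv:2212.13468.

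[10] E. Lei, H. Hassani, S. Saeedi Bidokhti, Approaching rate-distortion limits in neural compression with lattice transform coding, *Proc. ICLR* (2025); arXiv:2403.07320.

[11] R. Venkataramanan, T. Sarkar, S. Tatikonda, Lossy compression via sparse linear regression: Computationally efficient encoding and decoding, *IEEE Trans. Inform. Theory* 60 (2014); arXiv:1212.1707.

[12] A. No, T. Weissman, Rateless lossy compression via the extremes, *IEEE Trans. Inform. Theory* 62 (2016); arXiv:1406.6730.

[13] S. Ferdowsi, S. Voloshynovskiy, D. Kostadinov, A multi-layer network based on sparse ternary codes for universal vector compression, arXiv:1710.11510.

[14] D. Marco, D. L. Neuhoff, Low-resolution scalar quantization for Gaussian sources and squared error, *IEEE Trans. Inform. Theory* 52 (2006).

[15] R. Zamir, M. Feder, On lattice quantization noise, *IEEE Trans. Inform. Theory* 42 (1996).

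[16] A. Kipnis, G. Reeves, Gaussian approximation of quantization error for estimation from compressed data, *IEEE Trans. Inform. Theory* 67 (2021).

[17] D. Guo, S. Shamai, S. Verdú, Mutual information and minimum mean-square error in Gaussian channels, *IEEE Trans. Inform. Theory* 51 (2005).

[18] M. V. Tsodyks, M. V. Feigel'man, The enhanced storage capacity in neural networks with low activity level, *Europhys. Lett.* 6 (1988).

[19] R. Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, *Geom. Funct. Anal.* 23 (2013).

[20] A. Saumard, J. A. Wellner, Log-concavity and strong log-concavity: A review, *Statist. Surveys* 8 (2014).

[21] L. A. Caffarelli, Monotonicity properties of optimal transportation and the FKG and related inequalities, *Comm. Math. Phys.* 214 (2000).

[22] S. G. Bobkov, G. P. Chistyakov, On concentration functions of random variables, *J. Theoret. Probab.* 28 (2015).

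[23] G. Pisier, Probabilistic methods in the geometry of Banach spaces, in *Probability and Analysis*, Lecture Notes in Math. 1206, Springer, 1986.
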